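\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\be}{\mathbf e}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The threshold for modified Schr\"odinger maps]
{On the regularity threshold for the modified Schr\"odinger map system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the Sobolev exponents for which the modified Schr\"odinger map system (MSM) of Nahmod, Stefanov and Uhlenbeck has a Lipschitz local flow in the plane. For data of any size in $H^s$, $s\ge 1/2$, the system is locally well posed and the solution depends analytically on the data. For $0\le s<1/2$ the solution map is not uniformly continuous near zero, and uniqueness fails once an arbitrarily small force is allowed. For data satisfying the compatibility condition of the geometric problem, the Lipschitz estimate holds for every $s>0$. The proofs rest on splitting the null form into a Galilean invariant part and a remainder which costs half a derivative.
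\end{abstract}

\maketitle

\section{Introduction}

A Schr\"odinger map from the plane into the sphere is a solution of $\p_t\phi=\phi\times\Delta\phi$. There is an analogous equation for maps into the hyperbolic plane. Chang, Shatah and Uhlenbeck \cite{CSU} studied such maps by writing their derivatives in a moving frame. Nahmod, Stefanov and Uhlenbeck \cite{NSU} did this in the Coulomb gauge, with no symmetry assumption, and arrived at a closed system for the derivatives $u=(u_1,u_2)$. This is the modified Schr\"odinger map system, or MSM. Regularity $H^s$ for $u$ corresponds to $H^{s+1}$ for the map, and the scale invariant space is $L^2$. The system makes sense for every $u$, although a solution comes from a map only if it satisfies a first order compatibility condition.

The main theorem of \cite{NSU} states that MSM is locally well posed in $H^s$ for every $s>0$, with a Lipschitz solution map. The erratum \cite{NSUe} reduced the range to $s>1$. Kato \cite{Kato} and Kenig and Nahmod \cite{KN} then constructed solutions for $s>1/2$. The best well-posedness result that we know is due to Kato and Koch \cite{KK}. They proved uniqueness for $s>3/4$ by estimating differences in the weaker space $H^{-1/2}$. For the map itself more is known when the data are small: see Bejenaru \cite{Bej} for $H^{1+\ve}$, and Bejenaru, Ionescu, Kenig and Tataru \cite{BIKT} for the critical space. Those results do not cover general solutions of MSM.

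We show that the correct threshold for the statement in \cite{NSU} is $s=1/2$, endpoint included. For $s\ge1/2$ the flow is Lipschitz, and even analytic, in the $H^s$ topology (Theorem \ref{t:wp}). For $s<1/2$ the statement is false (Theorem \ref{t:uc}). In that range the system with a small force even has two strong solutions with zero data (Theorem \ref{t:nu}). On compatible data of any size, however, the Lipschitz estimate holds for all $s>0$, for both targets (Theorem \ref{t:comp}).

The number $1/2$ has a simple origin. MSM is not Galilean invariant. A wave packet of unit width, frequency $K$ and amplitude $\alpha$ moves through its own magnetic field and feels a potential of size $K\alpha^2$. This stays bounded on a ball of $H^s$ only if $s\ge1/2$. On compatible data the large potential cancels.

Several tools come from earlier work. Our function space is a version of the wave packet space of Bejenaru and Tataru \cite{BT}. We also follow them in freezing the large low frequency part of the data and integrating it along each packet. The Galilean invariant combination used below is the one which occurs in the Chern--Simons--Schr\"odinger system; see \cite{LST,Lim} for that system and \cite{Smith} for the analogy. The use of Galilean boosts to disprove uniform continuity goes back to \cite{KPV}. Non-uniqueness through a cascade from infinite frequency appears in Christ \cite{Christ}, and the use of a force to maintain an unstable background in Vishik \cite{Vishik} and in \cite{ABC}.

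Section \ref{s:form} sets up the equations. Section \ref{s:main} states the theorems and reduces well-posedness to two estimates, which are proved in Sections \ref{s:wp}--\ref{s:frozen}. Section \ref{s:reg} treats higher regularity and compatible data. Sections \ref{s:uc} and \ref{s:nu} contain the counterexamples.

We do not know whether the force can be removed from Theorem \ref{t:nu}. Thus we do not exclude that the unforced system has a flow on $H^s$, for some $s<1/2$, which is continuous but not uniformly continuous.

\section{Formulation of the problem}\label{s:form}

Write $a^\perp=(-a_2,a_1)$ and $\be=(1,0)$. Let $\Gamma=\nabla^\perp\Delta^{-1}$ be convolution with $x^\perp/(2\pi|x|^2)$. It is bounded from $L^{4/3}$ to $L^4$, its range consists of divergence free fields, and $\Gamma\cdot\nabla=0$. Fix a real number $\kappa\ne0$, the curvature of the target. For $u:\R^2\to\mathbb C^2$ put $\sigma u=(iu_2,-iu_1)$ and
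\begin{gather*}
b=b[u]=\im(u_1\bar u_2)=\tfrac12\,\bar u\cdot\sigma u,\qquad
S_{jk}=\re(u_j\bar u_k)-\tfrac12\delta_{jk}|u|^2,\\
A=A[u]=\kappa\,\Gamma b,\qquad A_0=-\kappa\,\Delta^{-1}\sum_{j,k}\p_j\p_kS_{jk}.
\end{gather*}
MSM is the case $F=0$ of
\begin{equation}\label{e:msm}
\begin{gathered}
i\p_tu+\Delta u=\cN(u)+F,\qquad u(0)=f,\\
\cN(u)=-2iA\cdot\nabla u+|A|^2u+A_0u-\kappa b\,\sigma u .
\end{gathered}
\end{equation}
Since $A\cdot\nabla u=\dv(Au)$, the map $\cN$ is continuous from $H^{1/2}$ to $H^{-1}$.

\smallskip
\noindent{\bf Remark.} The constants in MSM vary in the literature. The proofs of Theorems \ref{t:wp}--\ref{t:nu} are unchanged if the monomials in the last three terms of $\cN$ are given arbitrary constant coefficients. So these theorems apply to the systems as printed in \cite{NSU} and \cite{KK}.
\smallskip

For scalar functions define
\begin{gather*}
\cP(v_1,v_2,v_3)=\Gamma(v_1\bar v_2)\cdot\nabla v_3,\qquad
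\cH(v_1,v_2,v_3)=\big(\Gamma\cdot(\bar v_2\nabla v_1)\big)v_3,\\
\cG=\cP-\cH .
\end{gather*}
The null form in \eqref{e:msm} is $-2iA\cdot\nabla u=-i\kappa\sum_c\cP((\sigma u)_c,u_c,u)$. The operator $\cG$ does not change when $\nabla$ is replaced by $\nabla-ik$, with $k$ constant. In other words it is Galilean invariant.

Let $D=\nabla+iA$. We call $u$ \emph{compatible} if
\[
\cC:=D_1u_2-D_2u_1=0 .
\]
This is the torsion-free condition satisfied by the derivatives of a map \cite{NSU}. Put
\[
J=\im(\bar u\cdot\sigma Du),\qquad \tilde A_0=-\kappa\,\Gamma\cdot J-\tfrac\kappa2|u|^2,
\]
and let $\tilde\cN$ be obtained from $\cN$ by replacing $A_0$ with $\tilde A_0$. Since $J=-i\bar u\cdot\sigma\nabla u+i\nabla b+2bA$,
\begin{equation}\label{e:tilde}
\tilde\cN(u)=-i\kappa\sum_c\cG((\sigma u)_c,u_c,u)
+\Big(|A|^2-2\kappa\Gamma\cdot(bA)-\frac\kappa2|u|^2\Big)u-\kappa b\,\sigma u .
\end{equation}
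Here derivatives occur only through $\cG$.

\begin{lemma}\label{l:comp}
Let $u\in C([0,T];H^\infty)$ solve $i\p_tu+\Delta u=\tilde\cN(u)$ with compatible data. Then $u(t)$ is compatible for all $t$, and $u$ solves MSM.
\end{lemma}

\begin{proof}
We have $J_j=\re(\bar u_1D_ju_2-\bar u_2D_ju_1)$. The product rule gives
\begin{equation}\label{e:J}
J=\big(\dv S-\tfrac12\nabla|u|^2\big)^\perp+2\re(\bar u\,\cC).
\end{equation}
Hence $\tilde A_0=A_0-2\kappa\Gamma\cdot\re(\bar u\,\cC)$, and it suffices to show that $\cC=0$.

Let $D_t=\p_t+i\tilde A_0$ and $\theta=D_1u_1+D_2u_2$. Since $[D_1,D_2]=i\kappa b$, the equation reads
\[
D_tu_1=i(D_1\theta-D_2\cC),\qquad D_tu_2=i(D_2\theta+D_1\cC).
\]
It implies $\p_tb=-\dv J$. By the Hodge decomposition of $J$ and \eqref{e:J}, the field $E=\p_tA-\nabla\tilde A_0$ equals
\[
-\kappa J^\perp+\tfrac\kappa2\nabla|u|^2=\kappa\dv S+O(|u||\cC|)=\kappa\re(\bar u\,\theta)+O(|u||\cC|).
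\]
As $[D_t,D_j]=iE_j$ and $\re(\bar u_1\theta)u_2-\re(\bar u_2\theta)u_1=-ib\theta$, we obtain
\[
D_t\cC-i(D_1^2+D_2^2)\cC=-\kappa b\theta+i(E_1u_2-E_2u_1)=O(|u|^2|\cC|).
\]
The potentials are real, so Gronwall's inequality for $\|\cC\|_{L^2}$ gives $\cC=0$.
\end{proof}

\section{The Cauchy problem for the modified system}\label{s:main}

The space $Y^s\subset C([0,T];H^s)$ in the statements is defined below.

\begin{theorem}\label{t:wp}
Let $s\ge1/2$ and $R>0$. There are $T\in(0,1]$ and $\ve>0$, depending only on $s$, $R$ and $\kappa$, such that \eqref{e:msm} has a solution $u\in Y^s([0,T])$ whenever
\[
\|f\|_{H^s}<R,\qquad \|F\|_{L^1([0,T];H^s)}<\ve .
\]
On this set the map $(f,F)\mapsto u\in Y^s$ is real analytic and Lipschitz. For any $f\in H^s$ and $F\in L^1H^s$, and on any time interval, there is at most one solution in $Y^s$.
\end{theorem}

\begin{theorem}\label{t:uc}
Let $0\le s<1/2$. There are $t_0,c>0$ with the following property. For each $r\in(0,1]$ and all large $K$ there are Schwartz functions $f_K,\tilde f_K$, of $H^s$ norm at most $r$, for which MSM has smooth solutions $u_K,\tilde u_K$ on $[0,t_0]$, and
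\[
\lim_{K\to\infty}\|f_K-\tilde f_K\|_{H^s}=0,\qquad
\liminf_{K\to\infty}\|u_K(t)-\tilde u_K(t)\|_{H^s}\ge crt\quad(0\le t\le t_0).
\]
\end{theorem}

\begin{theorem}\label{t:nu}
Let $0\le s<1/2$ and $\ve>0$. There are $T\in(0,1]$ and $F\in C([0,T];H^s)$, smooth for $t>0$ and with $\sup_t\|F(t)\|_{H^s}<\ve$, such that \eqref{e:msm} with $f=0$ has two solutions which differ at arbitrarily small times. Both satisfy
\[
u\in Y^s([0,T])\cap C((0,T];H^1),\qquad \cN(u)\in L^\infty([0,T];H^s).
\]
\end{theorem}

\begin{theorem}\label{t:comp}
Let $s>0$ and $R>0$. There are $T,C>0$ such that every compatible $f\in H^\infty$ with $\|f\|_{H^s}<R$ gives a compatible solution $u\in C([0,T];H^\infty)$ of MSM, and any two such solutions satisfy
\[
\|u-\tilde u\|_{Y^s([0,T])}\le C\|f-\tilde f\|_{H^s}.
\]
Thus the flow has a unique Lipschitz extension to the $H^s$ closure of this set of data.
\end{theorem}

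Smooth solutions lie locally in the Bourgain spaces $X_{s,b}$, $b\le1$. So Theorem \ref{t:uc} disproves the main theorem of \cite{NSU} for $0<s<1/2$.

We now define $Y^s$. Fix a Schwartz function $\varphi$ with $\hat\varphi$ supported in $[-1,1]^2$ and $\sum_{k\in\Z^2}|\hat\varphi(\xi-k)|^2=1$. For $z=(y,k)\in\Z^2\times\Z^2$ let
\[
\varphi_z(t)=e^{it\Delta}\big(e^{ik\cdot x}\varphi(x-y)\big),\qquad x_z(t)=y+2tk .
\]
By Parseval's identity for Fourier series, the $\varphi_z(t)$ form a Parseval frame of $L^2$ for each $t$. For $|t|\le1$ and every $M$,
\begin{equation}\label{e:decay}
|\varphi_z(t,x)|+|(\nabla-ik)\varphi_z(t,x)|\lesssim_M\jb{x-x_z(t)}^{-M}.
\end{equation}
Let $I=[0,T]$ with $T\le1$. For a right continuous function $a$ on $I$ put
\[
\|a\|_{V^2}=\sup_I|a|+\sup_{t_0<\dots<t_n}\Big(\sum_j|a(t_{j+1})-a(t_j)|^2\Big)^{1/2}.
\]
The Banach space $Y^s=Y^s(I)$ consists of the $u\in C(I;H^s)$ with
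\[
\|u\|_{Y^s}^2=\sum_z\jb{k}^{2s}\big\|\jb{u(t),\varphi_z(t)}\big\|_{V^2}^2<\infty .
\]
We write $\cI F=-i\int_0^te^{i(t-t')\Delta}F(t')\,dt'$. Minkowski's inequality gives
\begin{equation}\label{e:lin}
\|u\|_{L^\infty H^s}\lesssim\|u\|_{Y^s},\qquad
\|e^{it\Delta}f+\cI F\|_{Y^s}\lesssim\|f\|_{H^s}+\|F\|_{L^1H^s}.
\end{equation}
Consider the matrix of inner products of the $\varphi_z(0)$ with the $\varphi_{z'}(t_0)$, $|t_0|\le1$, or with a fixed dilate of the $\varphi_{z'}(0)$. It has bounded absolute row and column sums, and it vanishes unless $\jb k\sim\jb{k'}$. By Schur's test, time translations and parabolic dilations preserve the spaces $Y^s$, with equivalent norms. For the same reason the partial sums of $\sum_z\jb{u,\varphi_z}\varphi_z$ converge to $u$ in $Y^s$.

The nonlinearities $\cN$ and $\tilde\cN$ are built from the following operators.
\begin{itemize}
\item The cubic operators $Z(v_1\bar v_2)v_3$, where $Z$ is the identity or $\Delta^{-1}\p_j\p_k$.
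\item The quintic operators $\Gamma(v_1\bar v_2)\cdot\Gamma(v_3\bar v_4)\,v_5$ and $\big(\Gamma\cdot(v_1\bar v_2\,\Gamma(v_3\bar v_4))\big)v_5$.
\item The operator $\cG$.
\item The operator $\cH$, which occurs in $\cN$ but not in $\tilde\cN$.
\end{itemize}

\begin{proposition}\label{p:multi}
Let $\mathcal T$ be one of these operators and let $r\ge s>0$. If $\mathcal T=\cH$, assume $s\ge1/2$. Then, uniformly in $T\le1$,
\[
\|\cI\,\mathcal T(v_1,\dots,v_m)\|_{Y^r}\lesssim\sum_j\|v_j\|_{Y^r}\prod_{i\ne j}\|v_i\|_{Y^s}.
\]
\end{proposition}

For rough arguments the left side is defined by density. By the continuity of $\cN$ on $H^{1/2}$, this gives $\cI\cN(u)$ its usual meaning when $s\ge1/2$.

The estimate for $\cG$ contains no small factor when $T$ is small, because fast packets cross a magnetic field in arbitrarily short time. For large data we therefore need a linear estimate.

\begin{proposition}\label{p:frozen}
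Let $r\ge0$ and $R>0$. Let $w\in L^2(\R^2;\mathbb C^2)$ satisfy $\|w\|_{L^2}\le R$, with $\hat w$ supported in $|\xi|\le\varrho$. Put $\cK v=\cI(-2iA[w]\cdot\nabla v)$. If $\varrho\le\varrho_0(r,R)$, then $\cK$ and $(1-\cK)^{-1}$ are bounded on $Y^r$, with norms at most $C(r,R)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:wp}]
We prove at the same time the corresponding statement for $\tilde\cN$ and any $s>0$. The notation $\cN$ stands for either nonlinearity.

Replace $u$ by $\varrho^2u(\varrho^4t,\varrho^2x)$, and rescale $f$ and $F$ accordingly. We solve the new problem on $[0,1]$, so $T=\varrho^4$. Let $w$ be the projection of the rescaled $f$ to $|\xi|\le\varrho$, regarded as constant in time. Then
\[
\|w\|_{L^2}\le R,\qquad \|w\|_{Y^r}\lesssim_rR,\qquad \|f-w\|_{H^s}\lesssim\varrho^sR .
\]
Put $u=w+v$ and expand
\[
\cN(w+v)=\cN(w)-2iA[w]\cdot\nabla v+\mathcal Lv+\cN_2(v),
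\]
where $\mathcal L$ is real linear and $\cN_2$ contains the terms of degree at least two in $v$.

No derivative falls on $v$ in $\mathcal Lv$, because $\Gamma\cdot(\bar w\nabla v)=-\Gamma\cdot(v\nabla\bar w)$. Bernstein's inequality gives $\|\p^\alpha w\|_{L^p}\lesssim R\varrho^{|\alpha|+1-2/p}$ for $p\ge2$. Use this with H\"older's inequality, the bound $\Gamma:L^{4/3}\to L^4$, and Bernstein's inequality for the potentials generated by $w$. We obtain
\begin{equation}\label{e:L}
\|\Delta w\|_{H^r}+\|\cN(w)\|_{H^r}\lesssim_{r,R}\varrho^2,\qquad
\|\mathcal Lv\|_{H^r}\lesssim_{r,R}\varrho^2\|v\|_{H^r}
\end{equation}
for $r=0$, then for integers $r$ by the product rule, and for all $r\ge0$ by interpolation.

The equation is equivalent to $v=\Phi(v)$, where
\[
\Phi(v)=(1-\cK)^{-1}\Big[e^{it\Delta}(f-w)+\cI\big(F-\Delta w+\cN(w)+\mathcal Lv+\cN_2(v)\big)\Big].
\]
By \eqref{e:lin}, \eqref{e:L} and the two propositions, on the unit ball of $Y^s$ we have
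\begin{align*}
\|\Phi(0)\|_{Y^s}&\le C(\varrho^s+\varrho^2+\ve),\\
\|\Phi(v)-\Phi(v')\|_{Y^s}&\le C\big(\varrho^2+\|v\|_{Y^s}+\|v'\|_{Y^s}\big)\|v-v'\|_{Y^s},
\end{align*}
with $C=C(s,R)\ge1$. If $\varrho$ and $\ve$ are small, $\Phi$ is a contraction of the ball of radius $1/(8C)$. This gives existence.

Now keep $w$ fixed and vary $(f,F)$ slightly. The map $\Phi$ is a polynomial in $(v,f,F)$ and $\|D_v\Phi\|\le1/2$. So the fixed point is analytic in $(f,F)$, with derivative bounded in terms of $s$ and $R$. Once uniqueness is known, these local maps agree, and the Lipschitz bound follows by integrating along segments.

For uniqueness, restart two solutions at the last time up to which they agree, and rescale as above, with $\varrho$ small. For every $u\in Y^s$ we have $\|\cI\cN(u)\|_{Y^s([0,\tau])}\to0$ as $\tau\to0$. This follows from \eqref{e:lin} for finite sums of packets, and from Proposition \ref{p:multi} and density in general. Hence, for small $\tau$, both functions $u-w$ lie in the ball of $Y^s([0,\tau])$ on which $\Phi$ is a contraction. They coincide there.
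\end{proof}

\section{Some remarks on wave packets}\label{s:wp}

A \emph{packet sum} is a finite sum $v=\sum a_z(t)\varphi_z(t)$, given together with its coefficients $a_z\in V^2$. Its \emph{frequencies} are the $k$ that occur. We put
\[
[v]_s^2=\sum_z\jb k^{2s}\|a_z\|_{V^2}^2,\qquad [v]=[v]_0 .
\]
It suffices to prove Proposition \ref{p:multi} for packet sums, with $[v_j]_s$ and $[v_j]_r$ on the right. Indeed, we can then apply it to the partial sums of the frame expansions.

\begin{lemma}\label{l:dual}
Let $F\in L^1L^2$. If $|\int_I\jb{F,v}\,dt|\le M[v]_{-r}$ for all packet sums $v$, then $\|\cI F\|_{Y^r}\lesssim M$.
\end{lemma}

\begin{proof}
Choose finitely many $z$, and a partition $(t_{z,j})_j$ of $I$ for each. Let $\delta_{z,j}$ be the integral of $\jb{F,\varphi_z}$ over $[t_{z,j},t_{z,j+1})$, and let $a_z=\jb k^{2r}\delta_{z,j}$ on that interval. With $X^2=\sum\jb k^{2r}|\delta_{z,j}|^2$, we have $\int_I\jb{F,v}\,dt=X^2$ and $[v]_{-r}\lesssim X$. So $X\lesssim M$. Continuity in $H^r$ follows by dominated convergence.
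\end{proof}

We use the standard decomposition of $V^2$ functions, as in \cite{HHK}. If $[v]\le1$, then $g=e^{-it\Delta}v$ has bounded $L^2$-valued $2$-variation, by Bessel's inequality. Approximate $g$ by the step function $g_n$ which is reset to the value of $g$ whenever the two differ by $2^{-n}$. It has $O(4^n)$ steps. Taking differences of the $g_n$, we obtain
\begin{equation}\label{e:steps}
v=\sum_{n\ge0}v^n,\qquad \|v^n\|_{L^\infty L^2}\lesssim2^{-n}.
\end{equation}
Here $v^n$ is a free wave on each of $O(4^n)$ intervals, with spectrum within $O(1)$ of the frequencies of $v$. The Strichartz estimates for free waves now give
\begin{equation}\label{e:str}
\|v\|_{L^p_tL^q_x}\lesssim[v],\qquad \tfrac1p+\tfrac1q=\tfrac12,\quad 2<p\le\infty .
\end{equation}
The point of the next lemma is that the loss $\mu^\ve$ does not involve $\lambda$.

\begin{lemma}\label{l:bil}
Let $v,v'$ be packet sums with frequencies in sets $Q,Q'$ of diameter $O(\mu)$, where $\mu\ge1$. Let $\lambda=\mu+\operatorname{dist}(Q,Q')$. For every $\ve>0$, uniformly in $h\in\R^2$,
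\[
\|v(t,x-h)\,v'(t,x)\|_{L^2(I\times\R^2)}\lesssim_\ve\mu^{1/2+\ve}\lambda^{-1/2}[v][v'] .
\]
The same holds if the window $\varphi$ is replaced by $\p_j\varphi$ in either sum.
\end{lemma}

\begin{proof}
If $\lambda\lesssim\mu$, use \eqref{e:str} with $p=q=4$. Assume $\lambda\gg\mu$. Galilean transformations with parameter in $\Z^2$ permute the packets, so we may assume $0\in Q$. Then all packets have speed $O(\lambda)$.

Split $I$ into intervals $I_l=I\cap[t_l,t_l+1/\lambda)$, where $t_l=l/\lambda$. For $m\in\Z^2$, let $v_{l,m}$ be the part of $v(t,x-h)$ coming from the packets with $x_z(t_l)+h\in m+[0,1)^2$. Let $\alpha_{l,m}$ be the $\ell^2V^2$ norm of its coefficients. Define $v'_{l,m'}$ and $\alpha'_{l,m'}$ in the same way, without $h$. Put $P=v_{l,m}v'_{l,m'}$ and $W=\jb{x-m}\jb{x-m'}$.

For free waves with spectra within $O(1)$ of $Q$ and $Q'$ we have Bourgain's estimate \cite{Bou},
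\[
\|e^{it\Delta}f\,e^{it\Delta}f'\|_{L^2(\R^3)}\lesssim(\mu/\lambda)^{1/2}\|f\|_{L^2}\|f'\|_{L^2}.
\]
It follows from Plancherel and Cauchy--Schwarz, since a circle of radius $\sim\lambda$ meets a disc of radius $O(\mu)$ in length $O(\mu)$. Normalize both factors of $P$ and apply \eqref{e:steps}. The product of the $n$-th and $n'$-th pieces has $O(4^n+4^{n'})$ steps, so its $L^2$ norm is $O((\mu/\lambda)^{1/2})$. By Bernstein's inequality its norm on $I_l$ is also $O(\mu\lambda^{-1/2}2^{-n-n'})$. Taking a geometric mean and summing in $n,n'$, we get
\[
\|P\|_{L^2(I_l\times\R^2)}\lesssim\mu^{1/2+\ve/2}\lambda^{-1/2}\alpha_{l,m}\alpha'_{l,m'} .
\]
Each factor of $P$ contains $O(\mu^2)$ packets, and these move a distance $O(1)$ during $I_l$. So \eqref{e:decay} and Cauchy--Schwarz give, for every $M$,
\[
\|W^MP\|_{L^2(I_l\times\R^2)}\lesssim_M\mu^2\lambda^{-1/2}\alpha_{l,m}\alpha'_{l,m'} .
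\]
By H\"older's inequality with $M$ large, $W^3P$ obeys the first bound with $\ve$ in place of $\ve/2$. Now $\sum_{m,m'}W^{-4}\lesssim1$ and $W\gtrsim\jb{m-m'}$. Cauchy--Schwarz in $m,m'$ bounds the square of the norm in the lemma by a constant times
\[
\frac{\mu^{1+2\ve}}{\lambda}\sum_{l,m,m'}\frac{(\alpha_{l,m}\alpha'_{l,m'})^2}{\jb{m-m'}^2}
\lesssim\frac{\mu^{1+2\ve}}{\lambda}\sum_{z,z'}\sum_l
\frac{\|a_z\|_{V^2}^2\|a'_{z'}\|_{V^2}^2}{\jb{x_z(t_l)+h-x_{z'}(t_l)}^{2}} .
\]
Since $|k-k'|\sim\lambda$, the sum in $l$ contributes a bounded factor. We have used only Bessel's inequality, the Fourier support and \eqref{e:decay}, and these also hold for $\p_j\varphi$.
\end{proof}

In the next two sections we estimate the forms
\[
\Lambda_{\mathcal T}=\int_I\jb{\mathcal T(v_1,\dots,v_m),v_{m+1}}\,dt,
\]
where $v_j$ is a packet sum with frequencies $\jb k\sim N_j$, $N_j\ge1$ is dyadic, and $[v_j]\le1$. Let $N_1^*\ge N_2^*\ge\dots$ be the $N_j$ in decreasing order. The form vanishes unless $N_1^*\sim N_2^*$. We claim that the bound
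\begin{equation}\label{e:goal}
|\Lambda_{\mathcal T}|\lesssim_\ve(N_3^*)^\ve\qquad\text{for all }\ve>0
\end{equation}
implies Proposition \ref{p:multi} for all $r\ge s>0$.

To see this, use Lemma \ref{l:dual} and take $\ve<s$. If $N_{m+1}$ is one of the two largest frequencies, sum these two by Cauchy--Schwarz, with the weights $N^r$ and $N^{-r}$. Each remaining frequency carries the summable factor $N_j^{\ve-s}$. Otherwise the two largest frequencies belong to inputs, and $N_{m+1}^r(N_3^*)^\ve\le(N_1^*)^r(N_2^*)^\ve$. The spare factor $(N_2^*)^{\ve-s}$ then sums all the frequencies.

\section{Cubic and quintic terms}\label{s:cubic}

For the cubic operators, $|\Lambda_{\mathcal T}|\lesssim\prod\|v_j\|_{L^4_{t,x}}\lesssim1$ by \eqref{e:str}. Since $\Gamma$ is antisymmetric, both quintic operators lead, up to sign and the order of the arguments, to
\[
\int_I\int\Gamma(v_1\bar v_2)\cdot\Gamma(v_3\bar v_4)\,v_5\bar v_6\,dx\,dt .
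\]
As in \cite{NSU}, we place each potential in $L^4_{t,x}$:
\[
\|\Gamma(v_1\bar v_2)\|_{L^4_{t,x}}\lesssim\|v_1\bar v_2\|_{L^4_tL^{4/3}_x}
\le\|v_1\|_{L^8_tL^{8/3}_x}\|v_2\|_{L^8_tL^{8/3}_x}\lesssim1 .
\]
With $v_5,v_6\in L^4_{t,x}$, this gives \eqref{e:goal}.

\section{Null form: quadrilinear estimates}\label{s:null}

Write $\Gamma=\sum_\mu\Gamma_\mu$ over dyadic $\mu\ge1$, using radial smooth cutoffs. The symbol of $\Gamma_1$ is supported in $|\eta|\le4$ and agrees with that of $\Gamma$ for $|\eta|\le2$. For $\mu\ge2$ the symbol of $\Gamma_\mu$ is supported in $\mu\le|\eta|\le4\mu$, and its kernel has $L^1$ norm $O(1/\mu)$. The kernel of $\Gamma_1$ has the form $x^\perp g(|x|)$, with $|g(|x|)|+|\nabla\Gamma_1(x)|\lesssim\jb x^{-2}$. Hence, uniformly in $x,k\in\R^2$,
\begin{equation}\label{e:ray}
\int_\R\Big(|k\cdot\Gamma_1(x+2tk)|+|k|\,|\nabla\Gamma_1(x+2tk)|\Big)dt\lesssim1 .
\end{equation}
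For the first term we used $\int|k\cdot x^\perp|\,|x+2tk|^{-2}dt\le\pi/2$.

Let $\Lambda^\mu_{\mathcal T}$ be the form with $\Gamma$ replaced by $\Gamma_\mu$. It vanishes unless $\mu\lesssim\max(N_1,N_2)$, and unless $\mu\sim\max(N_1,N_2)$ when $N_1\not\sim N_2$. The same holds for the pair $N_3,N_4$. Since $\dv\Gamma_\mu=0$, the derivative can be put on either member of its pair. Using \eqref{e:str} with $p=4$ for $\mu\ge2$, and the boundedness of the kernel for $\mu=1$, we get
\begin{equation}\label{e:easy}
|\Lambda^\mu_{\cP}|\lesssim\frac{\min(N_3,N_4)}\mu,\qquad
|\Lambda^\mu_{\cH}|\lesssim\frac{\min(N_1,N_2)}\mu .
\end{equation}

\subsection{The Galilean invariant part}
We have
\begin{multline}\label{e:G}
\Lambda^\mu_\cG=\int_I\iint\Gamma_\mu(h)\cdot\big[v_1(x-h)\nabla v_3(x)-\nabla v_1(x-h)v_3(x)\big]\\
\times\bar v_2(x-h)\bar v_4(x)\,dx\,dh\,dt .
\end{multline}
We claim that
\begin{equation}\label{e:Gmu}
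|\Lambda^\mu_\cG|\lesssim_\ve\mu^\ve .
\end{equation}

\smallskip
\noindent{\bf Case 1.} $\mu\ge2$. Split the frequencies of $v_1$ and $v_3$ into squares $Q$ and $Q'$ of side $\mu$. In the term indexed by $(Q,Q')$, only the parts of $v_2$ and $v_4$ with frequencies in the $10\mu$-neighborhoods $\tilde Q$ and $\tilde Q'$ contribute. Pick $k_Q\in Q$ and replace both gradients in \eqref{e:G} by $\nabla-ik_Q$. This does not change the form. Each gradient now costs $O(\lambda)$, where $\lambda=\mu+\operatorname{dist}(Q,Q')$. Apply Lemma \ref{l:bil} to the pairs $(v_1,v_3)$ and $(v_2,v_4)$. The term is at most a constant times
\[
\mu^{-1}\cdot\lambda\cdot\mu^{1+\ve}\lambda^{-1}\,[v_{1,Q}][v_{2,\tilde Q}][v_{3,Q'}][v_{4,\tilde Q'}].
\]
Cauchy--Schwarz in $Q$ and in $Q'$ gives \eqref{e:Gmu}.

\smallskip
\noindent{\bf Case 2.} $\mu=1$. Expand each $v_j$ in packets $\varphi_{z_j}$, and bound the coefficients by their suprema. A term vanishes unless $|k_1-k_2|+|k_3-k_4|\lesssim1$. In that case $\jb{x_{z_1}(t)-x_{z_2}(t)}\sim\jb{z_1-z_2}$, and likewise for $z_3,z_4$. By \eqref{e:decay}, the weight of the term is at most $C\jb{z_1-z_2}^{-5}\jb{z_3-z_4}^{-5}$ times
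\[
\iint\int_I\frac{1+\big|(k_3-k_1)\cdot\Gamma_1\big(p-p'+x_{z_3}(t)-x_{z_1}(t)\big)\big|}
{\jb p^{3}\jb{p'}^{3}}\,dt\,dp\,dp' .
\]
This integral is bounded, by \eqref{e:ray}. Schur's test in $(z_1,z_2)$ and in $(z_3,z_4)$ gives \eqref{e:Gmu}.

\smallskip
We use \eqref{e:Gmu} for $\mu\lesssim N_3^*$. If $\mu\gg N_3^*$ and the form is nonzero, each pair contains one of the two largest frequencies. Both minima in \eqref{e:easy} are then at most $N_3^*$, so $|\Lambda^\mu_\cG|\lesssim N_3^*/\mu$. Summing in $\mu$ proves \eqref{e:goal} for $\cG$.

\subsection{The remaining part}
Let $r\ge s\ge1/2$. We use only \eqref{e:easy}.
\begin{itemize}
\item If $N_1\not\sim N_2$, then $\mu\sim\max(N_1,N_2)$. So $|\Lambda_\cH|\lesssim1$, which is \eqref{e:goal}.
\item If $N_1\sim N_2$ and $N_3\sim N_4$, then $|\Lambda_\cH|\lesssim(N_1N_2)^{1/2}$. We sum by Cauchy--Schwarz in each pair. For general packet sums these terms contribute $O([v_1]_{1/2}[v_2]_{1/2}[v_3]_r[v_4]_{-r})$.
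\item If $N_1\sim N_2$ and $N_3\not\sim N_4$, then $N_4\lesssim\mu\lesssim N_1$. Hence
\[
N_4^r|\Lambda_\cH|\lesssim N_1N_4^{r-1}\lesssim N_1^rN_2^{1/2}N_4^{-1/2}.
\]
These terms contribute $O([v_1]_r[v_2]_{1/2}[v_3]_s[v_4]_{-r})$.
\end{itemize}
By Lemma \ref{l:dual}, the proof of Proposition \ref{p:multi} is complete.

\section{Null form: the frozen potential}\label{s:frozen}

\begin{proof}[Proof of Proposition \ref{p:frozen}]
The function $b[w]$ has $L^1$ norm at most $R^2$ and spectrum in $|\eta|\le2\varrho$. So $A=A[w]$ is its convolution with $\kappa\varrho\,\Gamma_1(\varrho\,\cdot)$. Hence $\|A\|_{L^\infty}\lesssim\varrho R^2$, and \eqref{e:ray} gives
\begin{equation}\label{e:Aray}
\int_\R|k\cdot A(x+2tk)|\,dt\lesssim R^2,\qquad
\int_\R|k|\,|\nabla A(x+2tk)|\,dt\lesssim\varrho R^2 .
\end{equation}
Write $-2iA\cdot\nabla\varphi_z=\theta_z\varphi_z+q_z$, where $\theta_z(t)=2k\cdot A(x_z(t))$ and
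\[
q_z=2k\cdot\big(A(x)-A(x_z(t))\big)\varphi_z-2iA\cdot(\nabla-ik)\varphi_z .
\]
The product $\jb{\varphi_{z'},q_z}$ vanishes unless $|k-k'|\lesssim1$. By \eqref{e:decay} and \eqref{e:Aray},
\[
\int_I|\theta_z|\,dt\lesssim R^2,\qquad
\int_I|\jb{\varphi_{z'},q_z}|\,dt\lesssim\varrho R^2\jb{z-z'}^{-5}.
\]
Let $a_z=\jb{v,\varphi_z}$. Since $-2iA\cdot\nabla$ is symmetric,
\[
\jb{\cK v,\varphi_z}(t)=-i\int_0^t\theta_za_z\,dt'+e_z(t),\qquad
e_z(t)=-i\int_0^t\sum_{z'}a_{z'}\jb{\varphi_{z'},q_z}\,dt' .
\]
By Schur's test, $\big(\sum\jb k^{2r}\|e_z\|_{V^2}^2\big)^{1/2}\lesssim\varrho R^2\|v\|_{Y^r}$. In particular $\cK$ is bounded.

Let $0\le\vartheta\le1$ and $h=v-\vartheta\cK v$. Then
\[
a_z+i\vartheta\int_0^t\theta_za_z\,dt'=\jb{h,\varphi_z}+\vartheta e_z .
\]
Gronwall's inequality bounds $\sup|a_z|$, and with it the total variation of the integral. We get $\|a_z\|_{V^2}\le C(R)\|\jb{h,\varphi_z}+\vartheta e_z\|_{V^2}$. Summing in $z$,
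\[
\|v\|_{Y^r}\le C(r,R)\big(\|h\|_{Y^r}+\varrho\|v\|_{Y^r}\big).
\]
For small $\varrho$ the last term is absorbed. The estimate is uniform in $\vartheta$, so $1-\cK$ is invertible by the method of continuity.
\end{proof}

\section{Regularity and compatible data}\label{s:reg}

\begin{proposition}\label{p:reg}
Let $u\in Y^s([0,T])$ solve \eqref{e:msm} with $s\ge1/2$, or the equation with $\tilde\cN$ and $s>0$. If $r>s$, $f\in H^r$ and $F\in L^1H^r$, then $u\in Y^r([0,T])$.
\end{proposition}

\begin{proof}
Take $R>\|u\|_{L^\infty H^s}$ and repeat the proof of Theorem \ref{t:wp}. For $\|v\|_{Y^s}\le1$ and $\varrho$ small we also have
\[
\|\Phi(v)\|_{Y^r}\le C'\big(1+\|f\|_{H^r}+\|F\|_{L^1H^r}\big)+C'\big(\varrho^2+\|v\|_{Y^s}\big)\|v\|_{Y^r},
\]
with $C'=C'(r,s,R)$. Decrease the radius of the ball, and then $\varrho$ and $\ve$, in terms of $C'$. The iterates $\Phi^n(0)$ are then bounded in $Y^r$, and so is their limit. The time step does not depend on the $H^r$ norms. Finitely many steps cover $[0,T]$, and uniqueness identifies the result with $u$.
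\end{proof}

\begin{proof}[Proof of Theorem \ref{t:comp}]
The proof of Theorem \ref{t:wp} gives a Lipschitz flow for $i\p_tu+\Delta u=\tilde\cN(u)$ on the ball of radius $R$ in $H^s$. By Proposition \ref{p:reg}, data in $H^\infty$ give solutions in $C([0,T];H^\infty)$. Now apply Lemma \ref{l:comp}.
\end{proof}

By Theorem \ref{t:wp} and Proposition \ref{p:reg}, a solution of \eqref{e:msm} with smooth data and force stays smooth as long as its $H^2$ norm is bounded. In the counterexamples we control such norms by the energy method. For integers $m\ge2$ and bounded, real, divergence free $X$, we have the elementary bounds
\begin{equation}\label{e:energy}
\begin{gathered}
\|\Gamma(v_1\bar v_2)\|_{L^\infty}+\|\nabla\Gamma(v_1\bar v_2)\|_{H^m}\lesssim\|v_1\|_{H^m}\|v_2\|_{H^m},\\
|\re\jb{X\cdot\nabla v,v}_{H^m}|\lesssim\|\nabla X\|_{H^m}\|v\|_{H^m}^2 .
\end{gathered}
\end{equation}

\section{Failure of uniform continuity}\label{s:uc}

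\begin{proof}[Proof of Theorem \ref{t:uc}]
Let $\alpha=rK^{-s}$ and $\beta=(K\alpha)^{-1}$. Then $\beta K^s=K^{2s-1}/r\to0$. Write
\[
u(t,x)=e^{i(Kx_1-K^2t)}(\alpha v_1,\beta v_2)(t,x-2tK\be).
\]
MSM becomes
\[
i\p_tv+\Delta v=2(\be\cdot A[v])\,v-2iK^{-1}A[v]\cdot\nabla v+\mathcal E(v),
\]
where $\mathcal E$ consists of the cubic and quintic terms without derivatives. Every monomial in the equation for $u_c$ contains $u_c$ or $\bar u_c$. So the coefficients of $\mathcal E$ are bounded, uniformly in $r\le1$ and large $K$. In the first component, the monomials containing $v_2$ have coefficients $O(\beta)$.

Let $\chi$ be a real Gaussian with $\|\chi\|_{L^2}=1/2$. Take the data $v(0)=(\chi,0)$ and $\tilde v(0)=(\chi,-i\chi)$. The corresponding $f_K,\tilde f_K$ have $H^s$ norms tending to $r/2$, and their difference is $O(\beta K^s)$. By \eqref{e:energy}, $v$ and $\tilde v$ are bounded in $H^4$ on an interval $[0,t_0]$ independent of $r$ and $K$. The equation then bounds their second time derivatives in $L^2$. At $t=0$ we have $b[v]=0$ and $b[\tilde v]=\chi^2$, so
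\[
i\p_t(\tilde v_1-v_1)(0)=2\kappa(\be\cdot\Gamma\chi^2)\chi+O_{L^2}(\beta+K^{-1}).
\]
The main term is nonzero. After decreasing $t_0$, Taylor's formula gives $\|\tilde v_1(t)-v_1(t)\|_{L^2}\gtrsim t$ on $[0,t_0]$ for large $K$. Finally,
\[
\|e^{iKx_1}h\|_{H^s}\gtrsim K^s\big(\|h\|_{L^2}-CK^{-1}\|h\|_{H^1}\big)
\]
and $\alpha K^s=r$. The theorem follows.
\end{proof}

\section{Failure of uniqueness}\label{s:nu}

We prove Theorem \ref{t:nu}. The first solution $U$ consists of short pulses which accumulate at $t=0$. Each pulse has only one nonzero component, so it generates no magnetic field. It does, however, turn a small perturbation of the other component into a perturbation of its own component. Some pulses amplify the perturbation and others lower its frequency. In this way a perturbation which vanishes at $t=0$ reaches a fixed frequency with nonzero size.

Fix $\gamma>0$ with $1/\gamma\in\mathbb N$ and $s+2\gamma<1/2$. Constants may depend on $\gamma$. Let $\mathbf p_1,\mathbf p_2$ be the standard basis of $\mathbb C^2$.

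\subsection{A single stage}
Let $\chi\ne0$ be a real Schwartz function with spectrum in the unit disc, and put
\[
\mathcal Rg=2\kappa\chi\;\be\cdot\Gamma(\chi g).
\]
On real $L^2$ this operator is antisymmetric and nonzero. It gains one derivative and rapid decay, so it is compact. Thus $-\mathcal R^2$ has a positive eigenvalue, which we make equal to $1$ by multiplying $\chi$ by a constant. Then there is a real plane $\Pi\subset H^\infty$ on which $\mathcal R$ is a rotation by a right angle. A \emph{signal of frequency $K$} is a function
\[
e^{i\beta}e^{iKx_1}g(x-X)\,\mathbf p_c,\qquad g\in\Pi,\quad\|g\|_{L^2}=1,
\]
with $\beta\in\R$, $X\in\R^2$ and $c\in\{1,2\}$.

We measure errors in the norm $\|h\|_{(K)}=\|\omega_K\hat h\|_{L^2}$, where
\[
\omega_K(K\be+\eta)=\min(\jb\eta,K)^6\,(1+|\eta|/K)^{-12}.
\]
The weight is essentially constant on unit squares. For fixed $\eta$ it increases with $K$. We have $\|e^{iKx_1}h\|_{(K)}\lesssim\|h\|_{H^6}$, and signals of frequency $K$ have norm $\sim1$.

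A stage has a large input frequency $K$, an output frequency $L$, a duration $\tau$, an amplitude $\alpha$ and a gain $G=L\alpha^2\tau$. There are two kinds:
\[
\begin{array}{lllll}
\text{amplifying:}&L=K,&\tau=K^{-\gamma},&\alpha^2\tau=K^{\gamma-1},&G=K^\gamma;\\
\text{converting:}&L=K^{1/3},&\tau=K^{-1-\gamma},&\alpha^2\tau=K^{-4},&G=L^{-11}.
\end{array}
\]
In both cases $\alpha/\tau\le K^{2\gamma-1/2}$. Put $\|h\|_*=\|(1+|\xi|/K)^{-12}\hat h\|_{L^2}$. Then
\begin{equation}\label{e:norms}
L^{-6}\|h\|_{(L)}\lesssim\|h\|_*\lesssim\|h\|_{(K)}\lesssim K^6\|h\|_{L^2}.
\end{equation}
In a converting stage, if $|\xi|\lesssim K+|\xi'|$, then
\begin{equation}\label{e:weights}
\omega_L(\xi')\lesssim K^{-4}\omega_K(\xi)\quad\text{unless }\ |\xi-K\be|\le K/4\ \text{ and }\ |\xi'|\le K/4 .
\end{equation}
Indeed, if $|\xi-K\be|>K/4$, then $\omega_K(\xi)\gtrsim K^6(1+|\xi'|/K)^{-12}$, while $\omega_L(\xi')\lesssim L^6(1+|\xi'|/K)^{-12}$. If $|\xi-K\be|\le K/4$ and $|\xi'|>K/4$, then $\omega_K(\xi)\gtrsim1$ and $\omega_L(\xi')\lesssim K^{-6}$.

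\begin{lemma}\label{l:stage}
Consider a stage of either kind, and a signal $\psi'$ of frequency $L$. There are a signal $\psi$ of frequency $K$ and a function $U\in C_c^\infty((0,\tau);\mathcal S)$, with $b[U]=0$, such that
\begin{gather}
\|U\|_{H^3}\lesssim K^3,\qquad
\|(i\p_t+\Delta)U\|_{H^s}+\|\cN(U)\|_{H^s}\lesssim K^{s+2\gamma-1/2},\label{e:U}\\
\|\cN'(U)h\|_{H^2}\lesssim\|h\|_{H^2}+K^3\|h\|_* .\label{e:H2}
\end{gather}
Moreover, let $(i\p_t+\Delta)d=\cN'(U)d+E$ on $[0,\tau]$. For $\delta>0$ put
\[
\rho=\|d(0)-\delta\psi\|_{(K)}+K^6\|E\|_{L^1L^2}.
\]
Then
\begin{equation}\label{e:stage}
\|d(\tau)-G\delta\psi'\|_{(L)}\lesssim G(\rho+K^{-\gamma}\delta),\qquad
\sup_t\|d(t)\|_*\lesssim K(\delta+\rho).
\end{equation}
\end{lemma}

\begin{proof}
Let $\{c,c'\}=\{1,2\}$. Fix a real $\zeta\in C_c^\infty(0,1)$ with $\int\zeta^2=1$. Put
\[
W_p=e^{it\Delta}(ie^{ipx_1}\chi)\,\mathbf p_c,\qquad W=\sum_{p\in\{K,L\}}W_p,\qquad U=\alpha\zeta(t/\tau)W .
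\]
The sum has one term if $L=K$. Since $b[U]=0$, only cubic terms without derivatives survive in $\cN(U)$, and \eqref{e:U} follows. Also
\[
e^{-it\Delta}\cN'(U)e^{it\Delta}=\alpha^2\zeta(t/\tau)^2\,\cV(t),\qquad
\cV(t)=e^{-it\Delta}\cN'(W)e^{it\Delta}.
\]

\smallskip
\noindent{\bf Step 1. Bounds for $\cV$.} The operator $\cN'(W)$ is a sum over $p,q\in\{K,L\}$ of the magnetic terms
\[
h\mapsto-2i\kappa\,\Gamma\re(\overline{W_p}\cdot\sigma h)\cdot\nabla W_q
\]
and of terms whose components have the form $Z(\overline{W_p}h)W_q$, $Z(W_p\bar h)W_q$ or $Z(\overline{W_p}W_q)h$. Suppose $h$ has spectrum in a unit square about $\xi=p\be+\eta$. The output of each term then has spectrum within $O(1)$ of the points $\xi'=q\be\pm\eta$. Its $L^2$ norm is $O(q\jb\eta^{-1}\|h\|_{L^2})$ for a magnetic term, and $O(\|h\|_{L^2})$ for the others. For $|\eta|\lesssim1$ we use here that $\Gamma$ maps $L^{4/3}$ to $L^4$. By almost orthogonality we obtain \eqref{e:H2} and
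\begin{equation}\label{e:star}
\|\cV h\|_*\lesssim K\|h\|_* .
\end{equation}

Write $\cV=\cV_1+\cV_0$, where $\cV_1$ comes from the magnetic term with $(p,q)=(K,L)$. The function $\cV_1h$ is parallel to $\mathbf p_c$ and depends only on the component $h_{c'}$. We claim that
\begin{equation}\label{e:V}
\|\cV_1h\|_{(L)}\lesssim L\|h_{c'}\|_{(K)},\qquad \|\cV_0h\|_{(L)}\lesssim\|h\|_{(K)}.
\end{equation}
The terms with $(p,q)=(K,L)$ obey these bounds because $\omega_L(L\be\pm\eta)\le\omega_K(K\be+\eta)$. There are other terms only in a converting stage. For them \eqref{e:weights} suffices outside its exceptional region. That region is met only when $(p,q)=(L,K)$ and the sign is minus. In this case $|\eta|\sim K$ and $\xi'-L\be=K\be-\xi$. So $q\jb\eta^{-1}\lesssim1$ and $\omega_L(\xi')\le\omega_K(\xi)$. This proves \eqref{e:V}.

\smallskip
\noindent{\bf Step 2. The action on a signal.} For a unit vector $g\in\Pi$ let
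\[
\psi=e^{iKx_1}g\,\mathbf p_{c'},\qquad \psi''=\pm e^{iLx_1}(\mathcal Rg)\,\mathbf p_c,
\]
with the plus sign if $c=1$. Write $\chi_t=e^{it\Delta}\chi$ and $g_t=e^{it\Delta}g$. By Galilean invariance of the free flow, $\cV_1(t)\psi$ equals
\[
\pm2\kappa\,e^{iLx_1}e^{-it\Delta}\Big[\big(\Gamma\re(\chi_t\bar g_t)\big)\big(x-2t(K-L)\be\big)\cdot(iL\be+\nabla)\chi_t\Big]\mathbf p_c .
\]
In both kinds of stage $\tau+\tau(K-L)+1/L\lesssim K^{-\gamma}$. Hence, for $0\le t\le\tau$,
\begin{equation}\label{e:main}
\|-i\cV_1(t)\psi-L\psi''\|_{(L)}\lesssim LK^{-\gamma}.
\end{equation}

\smallskip
\noindent{\bf Step 3. The propagator.} Let $\Psi(t,t')$ be the propagator of the real linear equation $\p_th=-i\alpha^2\zeta^2\cV h$. We claim that
\begin{equation}\label{e:prop}
\begin{gathered}
\|\Psi(t,t')h\|_{(L)}\lesssim G\|h\|_{(K)},\qquad \|\Psi(t,t')h\|_*\lesssim K\|h\|_{(K)},\\
\|\Psi(\tau,0)\psi-G\psi''\|_{(L)}\lesssim GK^{-\gamma}.
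\end{gathered}
\end{equation}

In an amplifying stage use the norm $|h|_G=\|h_c\|_{(K)}+G\|h_{c'}\|_{(K)}$. By \eqref{e:V}, $\cV$ has operator norm $O(K/G+G)$ in it, and $\alpha^2\tau(K/G+G)\le2$. So $\Psi$ is bounded in this norm, which gives the first two bounds. The function $\psi+G\big(\int_0^{t/\tau}\zeta^2\big)\psi''$ solves the equation up to an error. By \eqref{e:V}, \eqref{e:main} and $\cV_1\psi''=0$, the time integral of the $|\cdot|_G$ norm of the error is
\[
O\big(\alpha^2\tau(K^{1-\gamma}+G^2)\big)=O(1)=O(GK^{-\gamma}).
\]
As $\|\psi\|_{(K)}=O(1)$, the third bound follows.

In a converting stage, \eqref{e:star} and $K\alpha^2\tau=K^{-3}$ show that $\Psi$ is bounded in $\|\cdot\|_*$, and that in this operator norm
\[
\Psi(t,t')=1-i\int_{t'}^t\alpha^2\zeta^2\,\cV\,dt''+O(K^{-6}).
\]
As maps from $\|\cdot\|_{(K)}$ to $\|\cdot\|_{(L)}$, the identity and the remainder have norm $O(K^{-4})=O(G/L)$. For the identity this is \eqref{e:weights} with $\xi=\xi'$, and for the remainder it is \eqref{e:norms}. Now \eqref{e:V} and \eqref{e:main} give \eqref{e:prop}.

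\smallskip
Finally, $e^{i\tau\Delta}\psi''$ differs from a signal of frequency $L$ by $O(\tau)$ in $\|\cdot\|_{(L)}$. We can make this signal equal to $\psi'$ by choosing $c$ and $g$, and applying one translation and one constant phase to both $U$ and $\psi$. These operations commute with $\cN$. Duhamel's formula, \eqref{e:prop} and \eqref{e:norms} give \eqref{e:stage}.
\end{proof}

\subsection{The cascade}
We number the stages $j=1,2,\dots$ backward in time. Let $m=211/\gamma$. Stage $j$ is converting if $m+1$ divides $j$, and amplifying otherwise. Its input frequency is $K_j$ and its output frequency is $K_{j-1}$, where $K_0$ is large. It occupies $[t_j,t_{j-1}]$, where $t_j=\sum_{i>j}\tau_i$. Put $T=t_0\le1$.

Let $\delta_0=K_0^{-100}$ and $\delta_j=\delta_{j-1}/G_j$. For $j=n(m+1)+l$ with $0\le l\le m$, induction gives
\[
K_j=K_0^{3^n},\qquad \delta_j=K_j^{-100-l\gamma}.
\]
In particular $K_j^{-311}\le\delta_j\le K_j^{-100}$, and
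\begin{equation}\label{e:sum}
\sum_{i\ge j}K_i^4\delta_i\lesssim K_j^4\delta_j+K_j^{-288}\lesssim K_j^{23}\delta_j .
\end{equation}

Choose any signal $\psi_0$ of frequency $K_0$. Applying Lemma \ref{l:stage} repeatedly, we obtain signals $\psi_j$ and pulses $U_j$ on $[t_j,t_{j-1}]$, such that stage $j$ takes $\psi_j$ to $\psi_{j-1}$. Put
\[
U=\sum_jU_j,\qquad F=(i\p_t+\Delta)U-\cN(U).
\]
By \eqref{e:U}, $F\in C([0,T];H^s)$, with norm $O(K_0^{s+2\gamma-1/2})$. This is less than $\ve$ for large $K_0$. By \eqref{e:lin}, $U\in Y^s$. So $U$ is a solution with zero data and the required properties.

For $N\ge1$, let $U+d^N$ be the smooth solution, with the same force, which starts at time $t_N$ from $d^N(t_N)=\delta_N\psi_N$. We drop the superscript. We show by continuity that $d$ exists up to time $T$ and satisfies
\begin{equation}\label{e:boot}
\|d(t)\|_{H^2}\le K_j^{24}\delta_j\qquad(t_j\le t\le t_{j-1},\ 1\le j\le N).
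\end{equation}

Assume \eqref{e:boot} up to some time, and let $E=\cN(U+d)-\cN(U)-\cN'(U)d$. Each term of $E$ has at least two factors $d$ and at most three factors $U$. The only part with a derivative on $d$ is $-2iA[U+d]\cdot\nabla d$. By \eqref{e:energy} and \eqref{e:U}, in stage $j$,
\[
\|E\|_{H^1}\lesssim K_j^9\|d\|_{H^2}^2,\qquad |\im\jb{E,d}_{H^2}|\lesssim K_j^9\|d\|_{H^2}^3 .
\]
In particular $K_j^6\|E\|_{L^2}\lesssim K_j^{63}\delta_j^2\le K_j^{-37}\delta_j$. Let
\[
e_j=\delta_j^{-1}\|d(t_j)-\delta_j\psi_j\|_{(K_j)}.
\]
Then $e_N=0$, and \eqref{e:stage} gives $e_{j-1}\le C(e_j+K_j^{-\gamma})$, with $C\ge1$ independent of $j$, $N$ and $K_0$. Hence, for the times $t_j$ reached so far,
\begin{equation}\label{e:err}
e_j\le\sum_{i\ge1}C^iK_i^{-\gamma}.
\end{equation}
The $K_i$ grow doubly exponentially, so the right side tends to $0$ as $K_0\to\infty$. The second bound in \eqref{e:stage}, with $E$ extended by zero in an unfinished stage, gives $\|d\|_*\lesssim K_j\delta_j$ in stage $j$. By \eqref{e:H2},
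\[
\frac d{dt}\|d\|_{H^2}\lesssim\|d\|_{H^2}+K_j^4\delta_j .
\]
Since $\|d(t_N)\|_{H^2}\lesssim K_N^2\delta_N$, Gronwall's inequality and \eqref{e:sum} give $\|d(t)\|_{H^2}\lesssim K_j^{23}\delta_j$ for all $t\le t_{j-1}$ under consideration. For large $K_0$ this improves \eqref{e:boot}, also at the start of each stage. So \eqref{e:boot} and \eqref{e:err} hold throughout.

We now let $N\to\infty$. The functions $d^N$ are bounded in $H^2$, and $(i\p_t+\Delta)d^N$ is bounded in $H^1$, uniformly in $N$ and $t$. A subsequence converges to a function $d$ in $C([t_j,T];H^1_{\rm loc})$ for every $j$, and weakly in $H^2$ at each $t>0$. At each such time the quadratic densities converge weakly in $L^{4/3}\cap L^2$. So $A_0$ converges weakly in $L^2$, and $A$ converges weakly in $L^4$ and, by \eqref{e:energy}, locally uniformly. Thus $U+d$ solves the equation for $t>0$.

By \eqref{e:boot}, $\|d(t)\|_{H^2}\to0$ as $t\to0$. Also
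\[
\cN(U+d)-\cN(U)=(i\p_t+\Delta)d\in L^\infty H^1,
\]
so $d\in Y^1([0,T])$. Hence $U+d$ is a solution with zero data and the required properties. Finally, \eqref{e:err} passes to the weak limit, and $\|\psi_j\|_{(K_j)}\sim1$. For large $K_0$ it follows that $d(t_j)\ne0$ for every $j$. This proves Theorem \ref{t:nu}. \qed

\end{document}
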